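\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Uniqueness of symbiotic solitons]{Uniqueness and nondegeneracy of symbiotic bright solitons in coupled nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two self-repulsive condensates can form a bright soliton if they attract each other strongly enough. Lin and Wei proved this by constructing least energy solutions of the coupled cubic Schr\"odinger system with $\mu_1,\mu_2\le0$ and $\beta>\sqrt{\mu_1\mu_2}$. We show that throughout this range, and for arbitrary frequencies $\la_1,\la_2>0$, the system has only one positive solution and that this solution is nondegenerate. The result holds in $\R^N$ (up to translation) and in every ball, for $N\le3$. The sign condition is sharp in $\R^2$ and $\R^3$: if either $\mu_j$ is positive, uniqueness fails for suitable frequencies and couplings. The proof combines monotonicity properties of the logarithmic derivatives of a solution with an oscillation argument for the linearized system.
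\end{abstract}

\maketitle

\section{Introduction}

A mixture of two Bose--Einstein condensates is described by the Gross--Pitaevskii system
\begin{equation}\label{GP}
i\hbar\,\partial_t\psi_j=-\frac{\hbar^2}{2m_0}\Delta\psi_j+\tilde V_j(x)\psi_j+U_{jj}|\psi_j|^2\psi_j+U_{12}|\psi_{3-j}|^2\psi_j,\qquad j=1,2,
\end{equation}
in a domain $\Omega\subseteq\R^N$, $N\le 3$. If $U_{11},U_{22}\ge0$, neither species supports a bright soliton alone. A sufficiently negative $U_{12}$ can nevertheless bind the two into a \emph{symbiotic} soliton (cf.~\cite{PB}). After rescaling, the amplitudes of a standing wave of \eqref{GP} satisfy
\begin{equation}\label{eps}
\begin{cases}
\ve^2\Delta u-V_1(x)u+\mu_1u^3+\beta uv^2=0&\text{in }\Omega,\\
\ve^2\Delta v-V_2(x)v+\mu_2v^3+\beta u^2v=0&\text{in }\Omega,
\end{cases}
\end{equation}
with $u=v=0$ on $\partial\Omega$ and $V_j>0$. The symbiotic regime is
\begin{equation}\label{basic}
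\mu_1\le0,\qquad\mu_2\le0,\qquad\beta>\sqrt{\mu_1\mu_2}.
\end{equation}
For nonpositive $\mu_j$, the last inequality is necessary for a nonzero solution to exist.

Lin and Wei \cite{LW} proved that \eqref{eps} has positive least energy solutions under \eqref{basic}, and that these form a spike as $\ve\to0$. The profile of the spike is a least energy solution of
\begin{equation}\label{sys}
\begin{cases}
\Delta u-\la_1u+\mu_1u^3+\beta uv^2=0&\text{in }B_\rho,\\
\Delta v-\la_2v+\mu_2v^3+\beta u^2v=0&\text{in }B_\rho,\\
u,v\in H^1_0(B_\rho),
\end{cases}
\end{equation}
with $\rho=\infty$. Here $\la_1,\la_2>0$ are constants, $B_\rho=\{|x|<\rho\}$ and $B_\infty=\R^N$. The energy is
\[
E[u,v]=\frac12\int\big(|\nabla u|^2+|\nabla v|^2+\la_1u^2+\la_2v^2\big)-\frac14\int\big(\mu_1u^4+2\beta u^2v^2+\mu_2v^4\big).
\]
We call a solution positive if both components are positive. Theorem~1.1 of \cite{LW} gives a positive least energy solution of \eqref{sys} in $\R^N$. It leaves open whether this solution is unique, and whether there are positive solutions of higher energy. We answer both questions.

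\begin{theorem}\label{t1}
Let $1\le N\le3$, $0<\rho\le\infty$ and $\la_1,\la_2>0$, and assume \eqref{basic}. Then \eqref{sys} has exactly one positive solution, up to a common translation if $\rho=\infty$. Its radial representative depends smoothly on $(\la_1,\la_2)$.
\end{theorem}

In particular, every positive solution is a least energy solution. The main step concerns the linearized operator
\[
L\binom{\phi}{\psi}=
\binom{-\Delta\phi+(\la_1-3\mu_1u^2-\beta v^2)\phi-2\beta uv\psi}{-\Delta\psi+(\la_2-3\mu_2v^2-\beta u^2)\psi-2\beta uv\phi},
\qquad \phi,\psi\in H^2\cap H^1_0(B_\rho).
\]

\begin{theorem}\label{t2}
Under the assumptions of Theorem~\ref{t1}, let $(u,v)$ be any positive solution of \eqref{sys}. If $\rho<\infty$, then $\ker L=\{0\}$. If $\rho=\infty$, then
\[
\ker L=\operatorname{span}\{(\partial_{x_k}u,\partial_{x_k}v):1\le k\le N\}.
\]
\end{theorem}

Our last theorem shows that the signs in \eqref{basic} cannot be relaxed.

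\begin{theorem}\label{t3}
Let $N\in\{2,3\}$, $\rho=\infty$, $\la_1>0$, $\mu_1>0$ and $\mu_2\in\R$. For every sufficiently large $\la_2$ there is a nonempty open interval of couplings $\beta>\max\{|\mu_1|,|\mu_2|\}$ for which \eqref{sys} has at least two positive radial solutions.
\end{theorem}

Thus, in $\R^2$ and $\R^3$, positive solutions are unique up to translation for all $\la_1,\la_2,\beta>0$ \emph{if and only if} $\mu_1\le0$ and $\mu_2\le0$.

\begin{remark}
Theorem~\ref{t1} sharpens the asymptotic results of \cite{LW}. Let $(U,V)$ be the positive radial solution in $\R^N$ and let $c(\la_1,\la_2)$ be its energy. Then $c$ is smooth, with $\partial_{\la_1}c=\frac12\int U^2$ and $\partial_{\la_2}c=\frac12\int V^2$.

In Theorem~1.4 of \cite{LW} (bounded domains, $V_j\equiv\la_j$), the rescaled least energy solutions have least energy solutions of \eqref{sys} as their subsequential limits. Hence the whole family converges to $(U,V)$. If $\Omega$ is a ball, \eqref{eps} with $V_j\equiv\la_j$ has exactly one positive solution for every $\ve>0$.

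In Theorem~1.3 of \cite{LW} (trapping potentials), each concentration point $x_0$ minimizes $c(V_1(x),V_2(x))$. For $C^1$ potentials it therefore satisfies
\[
\Big(\int U^2\Big)\nabla V_1(x_0)+\Big(\int V^2\Big)\nabla V_2(x_0)=0,
\]
where $(U,V)$ is taken at $\la_j=V_j(x_0)$.
\end{remark}

Most earlier uniqueness theorems for \eqref{sys} concern $\mu_j>0$, and either equal frequencies or an asymptotic range of the parameters. For $\la_1=\la_2$, Sirakov \cite{S} conjectured that the two components are proportional. Wei and Yao \cite{WY} proved this for $\beta>\max\{\mu_1,\mu_2\}$, and Chen, Liu, Wei and Yang \cite{CLWY} recently proved it for $0<\beta<\min\{\mu_1,\mu_2\}$. For $\la_1\ne\la_2$, uniqueness is known for small $\beta>0$ (cf.~\cite{I}, \cite{WY}) and, when $N=3$, for extreme values of $\la_1/\la_2$ with the other parameters fixed (cf.~\cite{BZZ}). Further uniqueness and multiplicity results for positive $\mu_j$ are in \cite{WZZ}. The point of Theorem~\ref{t3} is that it covers every pair $(\mu_1,\mu_2)$ excluded by \eqref{basic}.

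For arbitrary frequencies, the closest results concern the quadratic system $-\Delta u+u=uv$, $-\Delta v+\alpha v=u^2/2$. Lopes \cite{Lo} and An, Chern and Shi \cite{ACS} treated it in one dimension, and our short argument for $N=1$ is in the spirit of their work. Chen and Wang \cite{CW} have just treated $N\le5$, using complete monotonicity and the fact that the second equation can be solved by a fixed convolution kernel. No such reduction is available for \eqref{sys}. As far as we know, Theorems~\ref{t1} and~\ref{t2} are new for $N=2,3$ and general $\la_1\ne\la_2$, even for least energy solutions.

The outline of our proof is classical. An element of $\ker L$ that changes sign once is tested against the generator of dilations, as in \cite{K}, \cite{CGNT} and \cite{FL}. Uniqueness then follows by continuation in a parameter, as in \cite{Lo}, \cite{FL} and \cite{CW}. Our count of sign changes uses the structure of a monotone cyclic feedback system (cf.~\cite{MS}). Two difficulties are specific to \eqref{sys}. The components of a kernel element change sign at different radii, so the usual orthogonality argument does not apply. Moreover, Kwong's function $-ru'/u$ cannot be expected to be monotone for the component with the smaller frequency. We prove just the monotonicity that is needed (Lemma~\ref{ltheta}), and we replace the constant multipliers of the scalar argument by multipliers that depend on $r$ (Lemma~\ref{lkey}).

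The paper is arranged as follows. Section~2 establishes the monotonicity properties of positive solutions. Theorems~\ref{t2}, \ref{t1} and~\ref{t3} are proved in Sections~3, 4 and~5, respectively.

In Sections~2--4 we assume \eqref{basic} and, without loss of generality, $\la_1\le\la_2$. We write
\[
a=-\mu_1\ge0,\quad b=-\mu_2\ge0,\quad D=\beta^2-ab>0,\quad\delta=\la_2-\la_1\ge0,\quad m=r^{N-1},
\]
where $r=|x|$. A prime denotes $d/dr$.

\section{Riccati Equations: Monotonicity Properties of Positive Solutions}

Let $(u,v)$ be a positive solution of \eqref{sys}. It is smooth, and if $\rho=\infty$ it decays exponentially together with its derivatives. The system is cooperative. By the method of moving planes (\cite{BS} for $\R^N$, \cite{T} for a ball; the argument is the same for $N=1$), both components are radial and $u',v'<0$ on $(0,\rho)$. The centers agree because the first equation expresses $v^2$ in terms of $u$, and we take the center to be the origin. If $\rho<\infty$, then $u'(\rho),v'(\rho)<0$. Set
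\begin{gather*}
W_1=\beta v^2-au^2,\qquad W_2=\beta u^2-bv^2,\qquad T=W_2-W_1-\delta,\\
w=\frac vu,\qquad p=-\frac{u'}u,\qquad q=-\frac{v'}v,\qquad n=q-p,\qquad\te_1=rp,\qquad\te_2=rq.
\end{gather*}
Both $\te_j$ vanish at $0$ and are unbounded as $r\to\rho$. The equations become
\begin{equation}\label{ric}
(mp)'=m(p^2+W_1-\la_1),\qquad (mq)'=m(q^2+W_2-\la_2),
\end{equation}
or equivalently
\begin{equation}\label{ric2}
r\te_j'=\te_j(\te_j-N+2)+r^2(W_j-\la_j),\qquad j=1,2.
\end{equation}
Differentiating \eqref{ric2} gives
\begin{equation}\label{flux}
\begin{aligned}
(mu^2\te_1')'&=2mu^2\big[\beta v^2(1-\te_2)-au^2(1-\te_1)-\la_1\big],\\
(mv^2\te_2')'&=2mv^2\big[\beta u^2(1-\te_1)-bv^2(1-\te_2)-\la_2\big].
\end{aligned}
\end{equation}

\begin{lemma}\label{lratio}
\begin{enumerate}
\item[(i)] $w'\le0$, that is, $n\ge0$.
\item[(ii)] $W_1$ is strictly decreasing on the set where it is positive, and this set is an interval containing $0$. There is $r_c\in(0,\rho)$ such that $W_1>\la_1$ on $[0,r_c)$ and $W_1<\la_1$ on $(r_c,\rho)$.
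\item[(iii)] $T(0)\ge0$, $W_2(0)>\la_2$, and $W_2>0$ on $[0,\rho)$.
\item[(iv)] Let $u_0=\sqrt{\la_2/\beta}$. Then $(u-u_0)\,n\le u_0\,p$ wherever $u>u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation twice. If a function is positive on an interval and tends to zero at both ends, then its derivative is not a positive multiple of a strictly increasing function.

(i) We have
\begin{equation}\label{weq}
(mu^2w')'=-muvT=mu^3v\Big[\frac{\delta}{u^2}+(b+\beta)w^2-(a+\beta)\Big].
\end{equation}
On a maximal interval where $w'>0$, the bracket is strictly increasing and $mu^2w'=m(uv'-vu')$ tends to zero at both ends. So there is no such interval.

(ii) This follows from $W_1=u^2(\beta w^2-a)$, part (i), and $\int(W_1-\la_1)u^2=\int|\nabla u|^2>0$.

(iii) By \eqref{ric}, $T(0)=Nn'(0)\ge0$, so $W_2(0)-\la_2\ge W_1(0)-\la_1>0$. The function $W_2/u^2=\beta-bw^2$ is nondecreasing, so it stays positive.

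(iv) On the interval $\{u>u_0\}$ put $\zeta=(u-u_0)/v$. Using $\la_2=\beta u_0^2$, we find
\[
(mv^2\zeta')'=muv^3\Big[\zeta^2\Big(\frac{\la_1+au^2}{(u-u_0)^2}+\beta+\frac{\beta u_0}u\Big)-\beta-b+\frac{bu_0}u\Big].
\]
The bracket is strictly increasing wherever $\zeta'>0$. Since $\zeta'(0)=0$ and $\zeta'<0$ at the point where $u=u_0$, we conclude that $\zeta'\le0$. This is the asserted inequality.
\end{proof}

In the rest of this section $N\in\{2,3\}$. Put
\[
M=\la_1u^2+\la_2v^2,\qquad K=u^2W_1+v^2W_2=2\beta u^2v^2-au^4-bv^4,
\]
and consider the Pohozaev function
\[
J=r^N\Big(u'^2+v'^2+\frac K2-M\Big)+(N-2)r^{N-1}(uu'+vv').
\]

\begin{lemma}\label{lJ}
$J\ge0$ on $(0,\rho)$. Equivalently,
\begin{equation}\label{J1}
u^2\te_1(\te_1-N+2)+v^2\te_2(\te_2-N+2)\ge r^2\Big(M-\frac K2\Big),
\end{equation}
or, by \eqref{ric2},
\begin{equation}\label{J2}
u^2\te_1'+v^2\te_2'\ge\frac{rK}2.
\end{equation}
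\end{lemma}

\begin{proof}
If $N=2$, then $J/r^2$ has derivative $-2(u'^2+v'^2)/r$ and a nonnegative limit at $\rho$.

If $N=3$, then $J'=\frac12r^2(K-4M)$, $J(0)=0$, and $J$ has a nonnegative limit at $\rho$. It suffices to show that $(K-4M)'<0$ at every zero of $K-4M$ in $(0,\rho)$. At such a zero,
\begin{align*}
(K-4M)'&=-4u^2p(W_1-2\la_1)-4v^2q(W_2-2\la_2)\\
&=-8pM+4v^2n(2\la_2-W_2).
\end{align*}
Let $t=u/u_0$, so that $\beta u^2=\la_2t^2$. From $v^2W_2=4M-u^2W_1>(4\la_2-\beta u^2)v^2$ we obtain
\[
\la_2(4-t^2)<W_2\le\la_2t^2 .
\]
In particular $t>1$. Since also $W_2>0$,
\[
2\la_2-W_2<\la_2\min\{2,\,t^2-2\}\le2\la_2(t-1).
\]
Lemma~\ref{lratio}(iv) says that $(t-1)n\le p$. Hence $(K-4M)'\le-8pM+8\la_2v^2p<0$.
\end{proof}

\begin{lemma}\label{lT}
Suppose that $(mp)'\ge0$ on $(0,R]$ and that $T(s)<0$ for some $s\le R$. Then $bv^2n<\la_2p$ on $[s,R]$.
\end{lemma}

\begin{proof}
Let $S=T/u^2=a+\beta-(b+\beta)w^2-\delta/u^2$. By \eqref{ric}, $(mv^2n)'=mv^2(T-n^2)$. Therefore
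\[
mu^2S'=2m\big[(b+\beta)v^2n-\delta p\big],\qquad
(mu^2S')'=2(b+\beta)mv^2(T-n^2)-2\delta(mp)'.
\]
Since $S(0)\ge0$, there is a last zero $s_0\ge0$ of $S$ before $s$, and $S'(s_0)\le0$. The function $mu^2S'$ is nonincreasing as long as $S\le0$. Thus $S'\le0$ on $[s_0,R]$, and there $(b+\beta)v^2n\le\delta p$.
\end{proof}

The next lemma contains the information about $\te_1$ and $\te_2$ that Section~3 requires.

\begin{lemma}\label{ltheta}
\begin{enumerate}
\item[(i)] There is $R_1\in(0,\rho)$ such that $\te_1(R_1)=1$, $\te_1'\ge0$ on $(0,R_1]$, and $\te_1\ge1$ on $[R_1,\rho)$.
\item[(ii)] $\te_2'\ge0$ on $(0,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\te_j'$ are positive for small $r>0$, and both $\te_j$ are unbounded. So any maximal interval on which $\te_j'<0$ has both ends in $(0,\rho)$.

(i) It suffices to show that $\te_1'\ge0$ wherever $\te_1\le1$. Otherwise there is a maximal interval $(s_1,s_2)$ on which $\te_1'<0$, with $\te_1(s_2)<1$. By \eqref{flux},
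\[
(mu^2\te_1')'=2mu^4H,\qquad H=\beta w^2(1-\te_2)-a(1-\te_1)-\frac{\la_1}{u^2},
\]
and $H(s_2)\ge0$. This forces $\te_2(s_2)<1$. Since $\te_2\ge\te_1$, it also gives $W_1(1-\te_1)\ge\la_1$ at $s_2$. Hence $W_1>0$ and $K>0$ on $[0,s_2]$, and \eqref{J2} shows that $\te_2'>0$ on $(s_1,s_2)$. It follows that $H$ is strictly decreasing on $(s_1,s_2)$, and therefore positive there. Then $mu^2\te_1'$ increases from its value $0$ at $s_1$, a contradiction.

(ii) Differentiating \eqref{ric2} and using it again to eliminate $W_2$, we obtain
\[
(r^{N-3}\te_2')'=2r^{N-3}\te_2\Pi,\qquad
\Pi=A-\la_2+\frac{\beta u^2n}q,\qquad A=\frac{(\te_2-1)(\te_2-N+2)}{r^2}.
\]
Moreover,
\[
\Pi'=A'-\frac{\beta u^2}q\Big(2pn+\frac{\te_1'}r-\frac{p\,\te_2'}{q\,r}\Big).
\]
If (ii) fails, then $r^{N-3}\te_2'$ has a negative local minimum at some $s\in(0,\rho)$. There $\Pi=0$ and $\Pi'\ge0$, so
\begin{equation}\label{ats}
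\te_2'<0,\qquad\Pi=0,\qquad A'>\frac{\beta u^2}q\Big(2pn+\frac{\te_1'}r\Big)\qquad\text{at }s.
\end{equation}
All functions below are evaluated at $s$ unless stated otherwise.

\smallskip
\noindent{\bf Case 1:} $\te_2\ge1$. Then $A\ge0$ and $A'\le0$, so $2pn+\te_1'/r<0$. By \eqref{J2}, $\te_1'/r>K/(2u^2)$. Hence
\begin{equation}\label{Kneg}
0\le4u^2pn<-K.
\end{equation}
By \eqref{ric2},
\begin{equation}\label{W2low}
r^2(\la_2-W_2)>\te_2(\te_2-N+2)\ge r^2A.
\end{equation}
Together with $\Pi=0$, this gives $\beta u^2n>W_2q$, which is the same as $bv^2n>W_2p$. In particular $b>0$. Next, \eqref{J1}, $K<0$ and \eqref{W2low} give
\[
u^2\te_1^2>r^2\la_2v^2-v^2\te_2(\te_2-N+2)>r^2v^2W_2,
\]
that is, $u^2p^2>v^2W_2$. Multiplying these two lower bounds, we obtain
\[
bu^2pn>W_2^2=Du^4-bK>-bK.
\]
This contradicts \eqref{Kneg}.

\smallskip
\noindent{\bf Case 2:} $\te_2<1$ and $N=2$. Now $\te_1<1$, so $s<R_1$ and $(mp)'=\te_1'\ge0$ on $(0,s]$. By \eqref{ric2}, $W_2<\la_2$ and
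\[
r^2T=r(\te_2'-\te_1')-(\te_2^2-\te_1^2)<0.
\]
Lemma~\ref{lT} gives $bv^2n<\la_2p$. Since $A<0$,
\[
q\Pi=qA+(W_2-\la_2)n+(bv^2n-\la_2p)<0,
\]
contrary to \eqref{ats}.

\smallskip
\noindent{\bf Case 3:} $\te_2<1$ and $N=3$. Let $\hat u=ru$ and $\hat v=rv$. Then
\[
\hat u''=(\la_1-W_1)\hat u,\qquad\hat v''=(\la_2-W_2)\hat v,\qquad\frac{\hat u'}{\hat u}=\frac{1-\te_1}r,\qquad\frac{\hat v'}{\hat v}=\frac{1-\te_2}r.
\]
On $[r_c,\rho)$ the function $\hat u$ is positive and convex, and it tends to zero. Hence $\te_2\ge\te_1>1$ on that interval, and so $s<r_c$.

As in Case~2, $\te_1'\ge0$ at $s$, so \eqref{ats} gives $A'>0$. Here $A=(\hat v'/\hat v)^2$ and $A'=2(\hat v'/\hat v)(\la_2-W_2-A)$. It follows that $W_2(s)<\la_2$, and therefore $T(s)<0$. By \eqref{ric}, $(mp)'>0$ on $(0,r_c]$. Lemma~\ref{lT} now yields
\[
\Big(\frac{W_2-\la_2}{u^2}\Big)'=\frac{2(bv^2n-\la_2p)}{u^2}<0\qquad\text{on }[s,r_c].
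\]
Thus $W_2<\la_2$ and $\hat v$ is convex on $[s,r_c]$. Since $\hat v'(s)>0$, we get $\hat v'(r_c)>0$, contrary to $\te_2(r_c)>1$.
\end{proof}

\section{Proof of Theorem~\ref{t2}}

We begin with radial functions, which for $N=1$ means even functions. Write $(\phi,\psi)=(uf,vg)$ and
\[
F=u^2f,\qquad G=v^2g,\qquad P=mu^2f',\qquad Q=mv^2g'.
\]
The equation $L(\phi,\psi)=0$ becomes
\begin{equation}\label{lin}
P'=2mu^2(aF-\beta G),\qquad Q'=2mv^2(bG-\beta F),\qquad P(0)=Q(0)=0.
\end{equation}
We study \eqref{lin} on $[0,R)$ under one of the following boundary conditions. The first two are used only for $N=2,3$.
\begin{enumerate}
\item[(B1)] $0<R\le R_1$ and $P(R)=Q(R)=0$.
\item[(B2)] $R_1\le R<\rho$ and $f(R)=Q(R)=0$.
\item[(B3)] $R=\rho$ and $\phi,\psi\in H^1_0(B_\rho)$.
\end{enumerate}
Values at $R=\rho$ are understood as limits. Under (B3), $P=m(u\phi'-u'\phi)$ and $Q=m(v\psi'-v'\psi)$ tend to zero at $\rho$. Integrating \eqref{lin} from $r$ to $\rho$, we obtain
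\begin{equation}\label{end}
\frac{|P|}{u^2}+\frac{|Q|}{v^2}\le C\int_r^\rho m(|F|+|G|)\longrightarrow0\qquad\text{as }r\to\rho.
\end{equation}

These problems are associated with the quadratic form
\[
\cE_R(f,g)=\int_0^Rm\big(u^2f'^2+v^2g'^2+2aF^2+2bG^2-4\beta FG\big)\,dr.
\]
In (B1) it is taken on all radial $H^1$ pairs, and in (B2) on those with $f(R)=0$. In (B3) we use the form of $L$, which agrees with $\cE_\rho$ on compactly supported pairs up to a constant factor. Let $\nu_1\le\nu_2$ be the first two min-max values relative to $\int_0^Rm(u^2f^2+v^2g^2)$.

Any essential spectrum lies in $[\la_1,\infty)$, so a nonpositive $\nu_i$ is an eigenvalue. The coupling term has a negative coefficient. Hence a nonpositive $\nu_1$ is simple and has an eigenfunction with both components positive.

\begin{lemma}\label{losc}
Let $(f,g)$ be a nonzero solution of \eqref{lin} satisfying one of {\rm(B1)--(B3)}.
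\begin{enumerate}
\item[(i)] $f(0)g(0)>0$. Every component of $Z=\{r\in(0,R):fg\le0\}$ is a compact interval, possibly a point. On it $PQ>0$, and each of $f$ and $g$ has exactly one zero.
\item[(ii)] If $\nu_2=0$, then $Z$ has exactly one component.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vector $y=(f,P,-g,-Q)$ satisfies a linear system whose coefficient matrix is nonnegative and irreducible. If $y\ge0$ at some point of $[0,R)$, then all four entries are positive and increasing afterwards. (At $r=0$, use the integrated form of the system.) This is incompatible with each boundary condition, because either $f$ or $P$ must tend to zero at $R$.

Similarly, if $(f,-P,-g,Q)\ge0$ at some point of $(0,R)$, then all four entries are positive and increase as $r$ decreases. This contradicts $P(0)=0$. Applying both facts to $\pm(f,g)$, we see that $f(0)g(0)>0$ and that $PQ>0$ on $Z$. In particular, the zeros of $f$ and $g$ in $(0,R)$ are simple.

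Consider a component of $Z$ that is preceded by an interval where $f,g>0$; the other sign is symmetric. On this component $P,Q<0$. Suppose that $f$ vanishes first. As long as $g\ge0$ we have $P'\le0$, so $f$ and $P$ are negative and nonincreasing. By the boundary condition this cannot continue up to $R$. So $g$ also vanishes before $R$, and just after that both functions are negative. The case in which $g$ vanishes first is the same.

(ii) The solution is orthogonal to the positive first eigenfunction, so $Z$ is not empty. Suppose that $Z$ has at least two components. Let $\tau_1$ equal $t_0$ before the first zero of $f$, equal $t_1$ between its first and second zeros, and vanish afterwards. Define $\tau_2$ in the same way using the zeros of $g$. Multiply the two equations in \eqref{lin} by $\tau_1^2f$ and $\tau_2^2g$ and integrate. This gives
\begin{equation}\label{courant}
\cE_R(\tau_1f,\tau_2g)=2\beta\int_0^Rm(\tau_1-\tau_2)^2FG\le0,
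\end{equation}
because $\tau_1=\tau_2$ outside $Z$. Choose $(t_0,t_1)\ne0$ so that $(\tau_1f,\tau_2g)$ is orthogonal to the first eigenfunction. By \eqref{courant} this pair attains $\nu_2=0$, so it solves \eqref{lin}. But it vanishes near $R$, which contradicts uniqueness for the initial value problem.
\end{proof}

\begin{lemma}\label{lkey}
Let $N\in\{2,3\}$. There is no solution of \eqref{lin} satisfying one of {\rm(B1)--(B3)} for which $Z$ has exactly one component.
\end{lemma}

\begin{proof}
Suppose there is one, with $f(0),g(0)>0$. Let $r_f$ and $r_g$ be the zeros of $f$ and $g$ in $(0,R)$, and write $Z=[r_-,r_+]$. Then $P,Q<0$ on $Z$ and $f,g<0$ on $(r_+,R)$. In all three cases $P(R)\ge0$ and $Q(R)=0$. Define
\[
I(r)=2\int_0^rm(\la_1F+\la_2G).
\]
We shall show that $I(R)\ge0$, and then that $I(R)<0$.

Put
\[
\omega_1=P(\te_1-1)-mF\te_1',\qquad\omega_2=Q(\te_2-1)-mG\te_2'.
\]
By \eqref{flux} and \eqref{lin},
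\begin{equation}\label{wr}
\begin{gathered}
\omega_1'=2m\la_1F+X,\qquad\omega_2'=2m\la_2G-X,\\
X=2\beta mu^2v^2\big[f(\te_2-1)-g(\te_1-1)\big].
\end{gathered}
\end{equation}
Hence $I=\omega_1+\omega_2$.

\begin{claim}\label{c1}
$I(R)\ge0$.
\end{claim}

Under (B1) and (B2), Lemma~\ref{ltheta} gives $\omega_1(R)\ge0$ and $\omega_2(R)\ge0$. Under (B3), \eqref{end} shows that $P(\te_1-1)$ and $Q(\te_2-1)$ tend to zero. Also $r\te_j'\ge-C(1+r^2)$ by \eqref{ric2}, while $F$ and $G$ are negative near $\rho$ and tend to zero, exponentially if $\rho=\infty$. Thus $\liminf_{r\to\rho}\omega_j\ge0$, and Claim~\ref{c1} follows.

\begin{claim}\label{c2}
$r_-\le R_1$.
\end{claim}

Otherwise $f,g>0$ on $[0,R_1]$. Choose $R_2\le R_1$ with $\te_2(R_2)=1$. By Lemma~\ref{ltheta} we have $\omega_1(R_1)\le0$, $\omega_2(R_2)\le0$, and $X\ge0$ on $[R_2,R_1]$. But \eqref{wr} gives
\[
\omega_1(R_1)+\omega_2(R_2)=2\la_1\int_0^{R_1}mF+2\la_2\int_0^{R_2}mG+\int_{R_2}^{R_1}X>0.
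\]
This proves Claim~\ref{c2}.

\smallskip
We now use $D>0$. The numbers
\[
\alpha=\frac{\beta\la_2+b\la_1}D,\qquad\gamma=\frac{\beta\la_1+a\la_2}D
\]
are positive and satisfy $\la_1=\beta\gamma-a\alpha$ and $\la_2=\beta\alpha-b\gamma$. Consequently
\begin{equation}\label{Ip}
I'=-\frac{\alpha}{u^2}P'-\frac{\gamma}{v^2}Q'.
\end{equation}

\begin{claim}\label{c3}
$I+\alpha P/u^2+\gamma Q/v^2<0$ at $r_+$.
\end{claim}

By \eqref{Ip}, this quantity equals $2\int_0^{r_+}(\alpha\,mpf'+\gamma\,mqg')$. The function $mq=r^{N-2}\te_2$ is nondecreasing and vanishes at $0$, and $g'<0$ on $Z$. Therefore
\[
\int_0^{r_+}mqg'\le\int_0^{r_g}mqg'=-\int_0^{r_g}(mq)'g<0.
\]
The function $\tilde p=r^{N-2}\min\{\te_1,1\}$ is also nondecreasing, and $\tilde p\le mp$. By Claim~\ref{c2}, $\tilde p=mp$ on $(0,r_-)$. Since $f'<0$ on $Z$,
\[
\int_0^{r_+}mpf'\le\int_0^{r_f}\tilde pf'=-\int_0^{r_f}\tilde p\,'f<0.
\]
This proves Claim~\ref{c3}.

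\smallskip
Let $c=\alpha/u(r_+)^2$, so that $cu^2<\alpha$ on $(r_+,R)$. Let $r_1\in(r_+,R]$ be the first zero of $Q$ after $r_+$.

\begin{claim}\label{c4}
$I(r_1)+cP(r_1)<0$.
\end{claim}

The function
\[
\chi=\frac{\la_1+acu^2}{\beta v^2}=\frac{\la_1}{\beta v^2}+\frac{ac}{\beta w^2}
\]
is increasing by Lemma~\ref{lratio}(i), and $\chi=\gamma/v^2$ at $r_+$. It is chosen so that $F$ drops out of the following derivative:
\[
(I+cP+\chi Q)'=\frac{2D}\beta\,m(\alpha-cu^2)G+\chi'Q<0\qquad\text{on }(r_+,r_1).
\]
Now Claim~\ref{c4} follows from Claim~\ref{c3}. If $r_1=\rho$, we use \eqref{end} to see that $\chi Q\to0$.

\begin{claim}\label{c5}
$I(R)<0$.
\end{claim}

Since $I$ is decreasing on $(r_+,R)$, it suffices to find one point of $(r_+,R]$ where $I<0$. If $P(r_1)\ge0$, then $r_1$ is such a point. So suppose that $P(r_1)<0$. Then $r_1<R$, and $P$ has a first zero $r_2\in(r_1,R]$ after $r_1$.

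On $[r_1,r_2)$ we have $f<0$ and $f'<0$, so $(f/w^2)'<0$. The function $z=bg-\beta f/w^2$ satisfies
\[
Q'=2mv^4z,\qquad z'=\frac{bQ}{mv^2}-\beta\Big(\frac f{w^2}\Big)'>\frac{bQ}{mv^2}.
\]
Also $Q(r_1)=0$, and $z(r_1)\ge0$ because $Q<0$ just before $r_1$. It follows that $Q>0$ and $Q'>0$ on $(r_1,r_2)$.

On this interval $|g|$ decreases and $|f|$ increases, so $G/F=w^2|g|/|f|$ decreases. Now
\[
P'=2mu^2|F|\Big(\frac{\beta G}F-a\Big),
\]
and $P'$ is positive at points arbitrarily close to $r_2$. Hence $P'>0$ on all of $(r_1,r_2)$. By \eqref{Ip},
\[
(I+cP)'=\Big(c-\frac\alpha{u^2}\Big)P'-\frac\gamma{v^2}Q'<0\qquad\text{on }(r_1,r_2).
\]
Claim~\ref{c4} then gives $I(r_2)<0$. This proves Claim~\ref{c5}, which contradicts Claim~\ref{c1}.
\end{proof}

We can now complete the proof of Theorem~\ref{t2} in three steps. Note that $\nu_1<0$ for (B3), since
\[
\langle L(u,v),(u,v)\rangle=-2\int(u^2W_1+v^2W_2)<0 .
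\]

\smallskip
\noindent{\bf Step 1: radial functions, $N=2,3$.} By Lemmas~\ref{losc} and~\ref{lkey}, $\nu_2\ne0$ for each of the problems (B1)--(B3).

For (B1) with $R$ small, we have $\nu_2>0$. Indeed, consider the hyperplane of pairs whose means over $B_R$ are $t$ and $-t$ for some $t\in\R$. The terms of $\cE_R$ without derivatives are at least
\[
C^{-1}t^2R^N-C\int_0^Rm\big(|f-t|^2+|g+t|^2\big).
\]
By Poincar\'e's inequality, the gradient terms are at least $C^{-1}R^{-2}$ times the last integral. So $\cE_R$ is coercive on this hyperplane.

Within each of the families (B1) and (B2), $\nu_2$ is continuous in $R$, as one sees by rescaling to the unit ball. Hence $\nu_2>0$ for (B1) up to $R=R_1$. Imposing the condition $f(R_1)=0$ cannot lower $\nu_2$. Hence $\nu_2>0$ for (B2) for all $R<\rho$.

It follows that $\cE_\rho$ is not negative definite on any two-dimensional space of compactly supported pairs. By density, $\nu_2\ge0$ for (B3). Therefore $\nu_1<0<\nu_2$, and $L$ has no radial kernel.

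\smallskip
\noindent{\bf Step 2: nonradial functions.} Consider spherical harmonics of degree $\ell\ge1$; for $N=1$, take odd functions and $\ell=1$. The pair $(u',v')$ solves the equation of degree one and does not vanish on $(0,\rho)$. For radial parts $(\phi,\psi)=(u'\xi,v'\eta)$ with compact support in $(0,\rho)$, the form of $L$ in degree $\ell$ therefore equals
\begin{equation}\label{nonrad}
\int_0^\rho m\Big[u'^2\xi'^2+v'^2\eta'^2+2\beta uvu'v'(\xi-\eta)^2+\frac{(\ell-1)(\ell+N-1)}{r^2}(\phi^2+\psi^2)\Big]dr.
\end{equation}
By density and Fatou's lemma, \eqref{nonrad} is a lower bound on the whole form domain. So a nonzero kernel element must have $\ell=1$ and be a multiple of $(u',v')$. For $\rho=\infty$ this gives the translations. For $\rho<\infty$ it is excluded by $u'(\rho)\ne0$.

\smallskip
\noindent{\bf Step 3: even functions, $N=1$.} Let $(\phi,\psi)$ be a nonzero even element of $\ker L$. By Lemma~\ref{losc}(i) we may assume that $\phi(0),\psi(0)>0$. Since $\nu_1<0$, the set $Z$ is not empty.

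If $Z$ had at least two components, \eqref{courant} with $t_0=0$ and $t_1=1$ would give a nonzero pair with compact support in $(0,\rho)$ on which the form is nonpositive. This is impossible by \eqref{nonrad}. So $Z$ has one component, and $\phi,\psi<0$ near $\rho$.

The Wronskian $\phi'u'-\phi u''+\psi'v'-\psi v''$ is constant. It is positive at $0$, because $u''(0),v''(0)<0$ by Lemma~\ref{lratio}. At $\rho$ it is zero if $\rho=\infty$, and it equals $\phi'u'+\psi'v'\le0$ if $\rho<\infty$. This contradiction finishes the proof of Theorem~\ref{t2}. \qed

\section{Proof of Theorem~\ref{t1}}

We fix $\la_1,a,b,\beta,\rho$ and let $t=\la_2$ vary in $[\la_1,\infty)$. We work with radial pairs in $H^2\cap H^1_0(B_\rho)$. This space embeds in $L^\infty$ because $N\le3$.

First let $t=\la_1$. Lemma~\ref{lratio}(i) applies with the components in either order, so $w$ is constant. By \eqref{weq}, $w^2=(a+\beta)/(b+\beta)$, and the system reduces to
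\[
\Delta u-\la_1u+\frac D{b+\beta}\,u^3=0.
\]
This equation has exactly one positive radial solution in $H^1_0(B_\rho)$, both in a ball and in $\R^N$ (existence is classical, and uniqueness is Kwong's theorem \cite{K}). So Theorem~\ref{t1} holds for $t=\la_1$.

\begin{claim}\label{c6}
Near any positive radial solution, the radial solutions of \eqref{sys} form a single smooth branch parametrized by $t$, and this branch consists of positive solutions.
\end{claim}

\begin{proof}
On radial pairs, $L$ is Fredholm of index zero, and it is injective by Theorem~\ref{t2}. The implicit function theorem gives the branch.

The number $-\la_1$ is the lowest eigenvalue of $-\Delta-W_1$, and it is simple and isolated. After a small $L^\infty$ perturbation of $W_1$, the only point of the spectrum near $-\la_1$ is still the lowest eigenvalue. Hence the first component of a nearby solution is a lowest eigenfunction. It has one sign, and it is positive because it is close to $u$. The same argument applies to the second component.
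\end{proof}

\begin{claim}\label{c7}
Each such branch extends to all $t\in[\la_1,\infty)$.
\end{claim}

\begin{proof}
Let $(u_t,v_t)$ be the branch and $e(t)$ its energy. Write
\[
\|(u,v)\|^2=\int\big(|\nabla u|^2+|\nabla v|^2+\la_1u^2+\la_2v^2\big).
\]
Then $e(t)=\frac14\|(u_t,v_t)\|^2$ and
\[
0\le\frac{de}{dt}=\frac12\int v_t^2\le\frac{2e(t)}t.
\]
So the branch is bounded in $H^1$ on bounded intervals of $t$. A bounded family of radially nonincreasing functions in $H^1$ is precompact in $L^4$. By the equations, the branch is then precompact in $H^1$, and hence in $H^2$. Moreover,
\[
\|(u_t,v_t)\|^2\le2\beta\int u_t^2v_t^2\le C\|(u_t,v_t)\|^4,
\]
so $\int u_t^2v_t^2$ is bounded away from zero. Any limit at a finite end of the branch is thus a nonnegative solution with both components nonzero. It is positive by the strong maximum principle, and Claim~\ref{c6} extends the branch.
\end{proof}

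By Claim~\ref{c6}, two branches that meet at one value of $t$ coincide. By Claim~\ref{c7}, every branch passes through the unique solution at $t=\la_1$. Hence there is exactly one positive radial solution for each $t$. Every positive solution is radial, after a translation if $\rho=\infty$. Smooth dependence on $(\la_1,\la_2)$ follows from the implicit function theorem, as in Claim~\ref{c6}. \qed

\section{Proof of Theorem~\ref{t3}}

We show that, for large $\la_2$, positive solutions bifurcate from a semitrivial solution towards smaller values of $\beta$, and that they differ from the least energy solution.

Let $U$ now denote the positive radial solution of $\Delta U-\la_1U+\mu_1U^3=0$ in $\R^N$, and let $e_0=E[U,0]$. The operator $L_0=-\Delta+\la_1-3\mu_1U^2$ is invertible on radial functions (cf.~\cite{K}, \cite{CGNT}).

For large $\la_2$, choose $\beta_0$ so that $-\la_2$ is the lowest eigenvalue of $-\Delta-\beta_0U^2$. Let $\varphi>0$ be the eigenfunction with $\int\varphi^2=1$. As $\la_2\to\infty$ we have $\beta_0\to\infty$. Test functions supported near the origin show that $\la_2/\beta_0\to U(0)^2$. Therefore
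\[
\int|\nabla\varphi|^2+\beta_0\int\big(U(0)^2-U^2\big)\varphi^2=o(\beta_0).
\]
Thus $\varphi^2$ converges weakly to the Dirac mass at $0$. By the Gagliardo--Nirenberg inequality, $\int\varphi^4\le C\beta_0^{N/2}=o(\beta_0^2)$.

\begin{claim}\label{c8}
For all large $\la_2$,
\[
\Theta:=2\beta_0^2\,\langle U\varphi^2,L_0^{-1}(U\varphi^2)\rangle+\mu_2\int\varphi^4>0.
\]
\end{claim}

\begin{proof}
Let $h=U\varphi^2$, $\Gamma=(-\Delta+\la_1)^{-1}$ and $Y=3\mu_1U^2$. The resolvent identity
\[
L_0^{-1}=\Gamma+\Gamma(Y+YL_0^{-1}Y)\Gamma
\]
gives $\langle h,L_0^{-1}h\rangle\ge\langle h,\Gamma h\rangle-C\|\Gamma h\|_2^2$. The kernel of $\Gamma$ lies in $L^2$ because $N\le3$, so $\|\Gamma h\|_2\le C\|h\|_1\le C$. This kernel is positive, and it tends to infinity at the origin because $N\ge2$. Since $h$ concentrates at the origin with mass tending to $U(0)$, we get $\langle h,\Gamma h\rangle\to\infty$. The claim now follows from $\int\varphi^4=o(\beta_0^2)$.
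\end{proof}

Fix $\la_2$ so large that $\Theta>0$ and $\beta_0>\max\{|\mu_1|,|\mu_2|\}$. If $\mu_2>0$, we also require that the positive solution of the form $(0,v)$, whose energy is $e_0(\la_2/\la_1)^{2-N/2}\mu_1/\mu_2$, has energy greater than $e_0$.

At $(U,0)$ and $\beta=\beta_0$, the radial kernel of the linearization is spanned by $(0,\varphi)$. The transversality condition is $\kappa:=\int U^2\varphi^2\ne0$. The Crandall--Rabinowitz theorem \cite{CR} gives a smooth branch of radial solutions $(\beta(s),u_s,v_s)$. Using the symmetry $v\mapsto-v$ and projecting the second equation on $\varphi$, we find
\begin{gather*}
u_s=U+s^2\beta_0L_0^{-1}(U\varphi^2)+O(s^4),\qquad v_s=s\varphi+O(s^3),\\
\beta(s)=\beta_0-\frac\Theta\kappa s^2+O(s^4).
\end{gather*}
For small $s>0$ these solutions are positive, by the argument of Claim~\ref{c6} applied to $u_s$ and $v_s/s$. Their energy $e(s)$ satisfies $\frac{de}{ds}=-\frac12\frac{d\beta}{ds}\int u_s^2v_s^2$, so
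\begin{equation}\label{high}
e(s)=e_0+\frac\Theta4s^4+o(s^4)>e_0.
\end{equation}
Hence, for every $\beta<\beta_0$ close to $\beta_0$, there is a positive radial solution with energy greater than $e_0$.

To find a second solution, let
\[
c_\beta=\inf\frac{\|(u,v)\|^4}{4\int(\mu_1u^4+2\beta u^2v^2+\mu_2v^4)},
\]
where the infimum is over radial pairs for which the denominator is positive. Radial $H^1$ embeds compactly in $L^4$, so the infimum is attained by a nonnegative pair. A multiple of this pair solves \eqref{sys} and has energy $c_\beta$.

We test $c_{\beta_0}$ with $(u_s,v_s)$. We have $\|(u_s,v_s)\|^2=4e(s)$, and the integral in the denominator equals
\[
4e(s)+2(\beta_0-\beta(s))\int u_s^2v_s^2=4e(s)+2\Theta s^4+o(s^4).
\]
By \eqref{high},
\[
c_{\beta_0}\le e(s)-\frac\Theta2s^4+o(s^4)=e_0-\frac\Theta4s^4+o(s^4)<e_0
\]
for small $s>0$. The same test pair shows that $c_\beta<e_0$ for all $\beta$ near $\beta_0$.

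Every nonzero nonnegative radial solution with a vanishing component has energy at least $e_0$. So the minimizer is a positive solution, and its energy is less than $e_0$. It is therefore different from the solution in \eqref{high}. \qed

\end{document}
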